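\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\END}{\mathcal{E}nd}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\RHom}{R\mspace{-2mu}\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
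\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Quadraticity implies formality via Euler vector fields]{Quadraticity implies formality: a short proof via Euler vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandiera, Manetti and Meazzini proved that a polystable sheaf on a smooth complex projective surface has a formal DG-Lie algebra of derived endomorphisms exactly when its Kuranishi family is quadratic. We give a short proof of this theorem, and of its general form for projective schemes, by averaging the Euler vector field of the quadratic cone over the automorphism group of the sheaf.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A complete local $\C$-algebra is called \emph{quadratic} if it is isomorphic to $\C[[u_1,\ldots,u_s]]/(q_1,\ldots,q_r)$ for some quadratic forms $q_j$. The Kuranishi family of a coherent sheaf is called quadratic if the complete local ring of its base is so. The purpose of this paper is to give a short proof of the following theorem of Bandiera, Manetti and Meazzini.

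\begin{theorem}[{\cite[Theorem 1.1]{BMM22}}]\label{thm.surface}
For a polystable sheaf $\sF$ on a smooth complex projective surface, formality of the DG-Lie algebra $\RHom(\sF,\sF)$ is equivalent to quadraticity of the Kuranishi family of $\sF$.
\end{theorem}

The question goes back to the work of Kaledin and Lehn \cite{KL} on K3 surfaces. Formality was established in that case by Budur and Zhang \cite{BZ}, and for all minimal surfaces of Kodaira dimension $0$ in \cite{BMM21}. Those arguments depend on the special geometry of the surface, while Theorem~\ref{thm.surface} puts no restriction on it. Consequences for associative formality are discussed by Manetti in \cite{Ma26}.

On a smooth projective surface every coherent sheaf has finite projective dimension and $\Ext^i(\sF,\sF)=0$ for $i\ge 3$. If $\sF$ is polystable, then $\Aut(\sF)$ is a product of general linear groups \cite{HL}. Theorem~\ref{thm.surface} is therefore a special case of the next statement, which we prove in full.

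\begin{theorem}[{\cite[Theorem 1.2]{BMM22}}]\label{thm.general}
Let $X$ be a complex projective scheme and $\sF$ a coherent sheaf on $X$ of finite projective dimension. Suppose that $\Aut_X(\sF)$ is linearly reductive and that $\Tr\colon\Ext^i_X(\sF,\sF)\to H^i(\Oh_X)$ is injective for all $i\ge 3$. Then $\RHom(\sF,\sF)$ is a formal DG-Lie algebra if and only if $\sF$ has a quadratic Kuranishi family.
\end{theorem}

The only earlier proof known to us is the original one. It develops a theory of finitely supported representations, and uses it, together with cofibrant resolutions over the nerve of a cover, to make $G=\Aut_X(\sF)$ act rationally on a model of $\RHom(\sF,\sF)$. A normal form for the Kuranishi equations then gives formality of the positive part of the model. This is made equivariant one order at a time, by means of the obstruction theory of \cite{Ma15}, and is finally extended to degree zero.

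Our idea is to replace the normal form by a \emph{linear} equation. If the Kuranishi map $\kappa$ defines a quadratic cone, then the Euler vector field $\xi$ of the cone satisfies
\begin{equation}\label{eq.euler}
\xi\kappa=2\kappa+A\kappa
\end{equation}
for some matrix $A$ of power series vanishing at the origin. When $\kappa$ is equivariant, the pair $(\xi,A)$ can simply be averaged over $G$. The averaged pair defines a derivation of the Chevalley--Eilenberg algebra of the whole minimal model, and this derivation has eigenvectors which are coordinates making the differential quadratic. No obstruction theory is needed, and the positive part is never treated separately. Finitely supported representations are also unnecessary, since $G$ acts by conjugation inside an associative algebra, and such an action is automatically rational.

The argument proves the following algebraic statement. We write $Z(L)$ and $B(L)$ for the cocycles and coboundaries of a DG-Lie algebra $L$, and $[L,L]$ for the span of all brackets. Kuranishi algebras are recalled in Section~\ref{sec.review}.

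\begin{theorem}\label{thm.algebraic}
Let $L$ be a complex DG-Lie algebra whose total cohomology is finite dimensional and lies in nonnegative degrees. Let $G$ be a linearly reductive group with Lie algebra $\g$. Assume that:
\begin{enumerate}
\item[(a)] $G$ acts rationally on $L$ by DG-Lie automorphisms;
\item[(b)] $\g$ is embedded in $L^0$ as a $G$-stable Lie subalgebra with $Z^0(L)=\g\oplus B^0(L)$, and the derivative of the action is $a\mapsto[a,-]$;
\item[(c)] $Z^i(L)\cap[L,L]\subset B^i(L)$ for every $i\ge 3$.
\end{enumerate}
Then $L$ is formal if and only if its Kuranishi algebra is quadratic.
\end{theorem}

Several ingredients come from earlier work, although we prove all of them here. The resolution in Proposition~\ref{prop.model} is the one of \cite[\S3.3]{BMM22}, and invariant splittings and Reynolds operators are also used in that paper. The vanishing of the higher brackets on $H^0$ in Lemma~\ref{lem.shape} is \cite[Lemma 4.2]{BMM21}. Lemma~\ref{lem.euler} is a form of the criteria of Kaledin \cite{Ka,Lu} and Manetti \cite[Theorem 3.3]{Ma15}, and its proof is the simplest case of Poincar\'e's linearization theorem. The principle of deriving normal forms from Euler-like vector fields is developed, in differential geometry, in \cite{BLM,Mei}. What we add is the passage from quadraticity to this criterion by averaging \eqref{eq.euler}, and the direct treatment of rationality and of the trace. The only results used without proof are the standard ones recalled in Subsections~\ref{subsec.prelim} and~\ref{subsec.transfer}.

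\section{A rational model for $\RHom(\sF,\sF)$}

\subsection{Preliminaries}\label{subsec.prelim}

A representation of an algebraic group $G$ is \emph{rational} if it is a union of finite dimensional algebraic representations. Its $G$-stable subspaces are then stable under the Lie algebra of $G$. If $G$ is linearly reductive, every $G$-stable subspace of a rational representation $V$ has a $G$-stable complement. Moreover, there is a projection $V\to V^G$, the \emph{Reynolds operator}, which commutes with all equivariant linear maps.

Fix a finite affine open cover $\{U_i\}$ of the projective scheme $X$. For a nonempty set of indices $\alpha$, put $U_\alpha=\bigcap_{i\in\alpha}U_i$, and let $\Omega_\alpha$ be the algebra of polynomial differential forms on the simplex with vertex set $\alpha$. The \emph{Thom--Whitney complex} of a bounded complex $\sM$ of coherent sheaves is the subcomplex
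\[\Tot(\sM)\subset\prod_\alpha\Omega_\alpha\otimes\sM(U_\alpha)\]
of families $(s_\alpha)$ such that $s_\alpha$ and $s_\beta$ have the same image in $\Omega_\alpha\otimes\sM(U_\beta)$ whenever $\alpha\subset\beta$. It computes the hypercohomology of $\sM$, naturally in $\sM$, and contains $\Gamma(X,\sM)$ as the constant families.

If $\sE\to\sF$ is any finite locally free resolution, then
\begin{equation}\label{eq.model}
L=\Tot(\END^*(\sE))
\end{equation}
is a unital associative DG algebra. With the graded commutator, it is the usual representative of $\RHom(\sF,\sF)$, and its deformation functor is that of $\sF$; see \cite{FIM} and \cite[\S\S6--7]{Mea}. Its cohomology $\Ext^*_X(\sF,\sF)$ is finite dimensional and lies in nonnegative degrees. The supertrace $\END^*(\sE)\to\Oh_X$ gives a morphism of complexes $\Tr\colon L\to\Tot(\Oh_X)$, which vanishes on graded commutators and induces the trace maps in cohomology \cite{HL,IM}.

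\subsection{The action by conjugation}

\begin{proposition}\label{prop.model}
Let $\sF$ be a coherent sheaf of finite projective dimension on $X$, and let $G=\Aut_X(\sF)$. For a suitable resolution $\sE$, the DG-Lie algebra \eqref{eq.model} satisfies conditions \textup{(a)} and \textup{(b)} of Theorem~\ref{thm.algebraic}. If the trace is injective on $\Ext^i_X(\sF,\sF)$ for $i\ge3$, it also satisfies \textup{(c)}.
\end{proposition}

\begin{proof}
Consider the finite dimensional associative algebra $S=\End_X(\sF)$. Its group of units is $G$, and $\g$ is $S$ with the commutator bracket.

If $S$ acts on a coherent sheaf $\sM$, it acts on $H^0(\sM(n))\otimes\Oh_X(-n)$ through the first factor. The evaluation map from this sheaf to $\sM$ is $S$-linear, so $S$ acts on its kernel, and it is surjective for $n\gg0$. Start from $\sF$ and repeat this construction on the successive kernels. By the assumption on the projective dimension, some kernel is locally free. Stopping there, we get a finite locally free resolution $\sE\to\sF$ on which $S$ acts, lifting its action on $\sF$. This embeds $S$ in $Z^0(L)$ as a unital subalgebra which maps isomorphically onto $H^0(L)$.

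Let $G$ act on $L$ by $v\mapsto gvg^{-1}$. These are DG algebra automorphisms preserving $S$. Every $v\in L$ lies in the $S$-bimodule spanned by $SvS$, which is finite dimensional. On this bimodule the action is algebraic, with derivative $a\mapsto[a,-]$. This proves (a) and (b). Finally, a cocycle in $[L,L]$ has trace zero, so it is a coboundary if the trace is injective on cohomology in its degree.
\end{proof}

\begin{remark}
Each representation $L^i$ is a quotient of a direct sum of copies of $S\otimes S$, with the action $g(s\otimes s')=gs\otimes s'g^{-1}$. It therefore has only finitely many irreducible subquotients up to isomorphism. Thus the proposition also recovers the finitely supported model of \cite[Theorem 1.3]{BMM22}. We shall not need this.
\end{remark}

\section{Review of minimal models and formality}\label{sec.review}

In this section $L$ is any complex DG-Lie algebra with finite dimensional total cohomology.

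\subsection{Homotopy transfer}\label{subsec.transfer}

A \emph{splitting} of $L$ is a choice of graded subspaces $H,K$ with $Z(L)=H\oplus B(L)$ and $L=Z(L)\oplus K$. Let $\pi\colon L\to H$ be the projection with kernel $B(L)\oplus K$. Define $h\colon L\to K$ by $h(H\oplus K)=0$ and $h(dk)=-k$ for $k\in K$. Starting from the inclusion $\imath_1\colon H\to L$, define graded skew-symmetric multilinear maps on $H$, for $n\ge2$, by
\begin{equation}\label{eq.transfer}
\begin{gathered}
\Phi_n(v_1,\ldots,v_n)=\frac12\sum_{k=1}^{n-1}\sum_{\sigma}\pm
\big[\imath_k(v_{\sigma(1)},\ldots,v_{\sigma(k)}),\,\imath_{n-k}(v_{\sigma(k+1)},\ldots,v_{\sigma(n)})\big],\\
\imath_n=h\Phi_n,\qquad l_n=\pi\Phi_n.
\end{gathered}
\end{equation}
Here $\sigma$ runs over the $(k,n-k)$-shuffles. The Koszul signs depend on the $v_j$ only through their degrees. They give $\Phi_2(v_1,v_2)=[v_1,v_2]$, and they are all positive when every $v_j$ has degree one. By the homotopy transfer theorem, the brackets $l_n$, of degree $2-n$, make $H$ a minimal $L_\infty$ algebra weakly equivalent to $L$; see \cite{LMDT}, or \cite[\S2]{BMM21} for these conventions.

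Let $P$ be the algebra of formal power series on $H^1$ and $\fm$ its maximal ideal. The \emph{Kuranishi map} is
\[\kappa(x)=\sum_{n\ge2}\frac1{n!}\,l_n(x,\ldots,x),\qquad \kappa\in\fm^2\otimes H^2.\]
The \emph{Kuranishi algebra} is $P/I$, where $I$ is generated by the components of $\kappa$.

Choose a homogeneous basis $\{e_\lambda\}$ of $H$. The \emph{Chevalley--Eilenberg algebra} $C$ is the graded commutative algebra of formal power series in the dual coordinates $t_\lambda$, where $\deg t_\lambda=1-\deg e_\lambda$. We denote its maximal ideal by $\fn$. Completions are taken degreewise, and all derivations are continuous. The differential $\delta$ of $C$ is the derivation of degree one determined by
\begin{equation}\label{eq.CE}
\sum_\lambda\delta t_\lambda\otimes e_\lambda=-\sum_{n\ge2}\frac1{n!}\,l_n(\omega,\ldots,\omega),\qquad\omega=\sum_\lambda t_\lambda\otimes e_\lambda .
\end{equation}
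In particular $\delta(\fn)\subset\fn^2$. We use two standard facts.

\begin{enumerate}
\item[(F1)] The Kuranishi algebra is a hull of the deformation functor of $L$. Up to isomorphism, it depends only on the quasi-isomorphism class of $L$ \cite{GM,Fu,LMDT}.
\item[(F2)] If $C$ has a system of formal coordinates $t'_\lambda$, with $\deg t'_\lambda=\deg t_\lambda$, in which every $\delta t'_\lambda$ is a quadratic form, then $L$ is formal. Indeed, this says that $H$ is $L_\infty$ isomorphic to a graded Lie algebra, and DG-Lie algebras with isomorphic minimal models are quasi-isomorphic \cite{Ko,LMDT}.
\end{enumerate}

\subsection{Euler derivations}

\begin{lemma}\label{lem.euler}
Suppose that $C$ has a derivation $N$ of degree zero such that $[N,\delta]=\delta$ and $Nt_\lambda\equiv t_\lambda\pmod{\fn^2}$ for every $\lambda$. Then $L$ is formal.
\end{lemma}

\begin{proof}
The derivation $N$ acts on $\fn^j/\fn^{j+1}$ as multiplication by $j$. By completeness, $N-k$ is then bijective on $\fn^{k+1}$ for every $k\ge1$. Taking $k=1$, we find elements $t'_\lambda\in t_\lambda+\fn^2$, of the same degree as $t_\lambda$, with $Nt'_\lambda=t'_\lambda$. They form a system of coordinates, and
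\[N\delta t'_\lambda=\delta Nt'_\lambda+\delta t'_\lambda=2\,\delta t'_\lambda.\]
Write $\delta t'_\lambda=q+r$, with $q$ a quadratic form in the new coordinates and $r\in\fn^3$. Since $Nq=2q$, we have $(N-2)r=0$, and so $r=0$. Now apply (F2).
\end{proof}

\section{From quadraticity to formality}

Throughout this section $L$ and $G$ are as in Theorem~\ref{thm.algebraic}.

\subsection{An equivariant minimal model}

\begin{lemma}\label{lem.shape}
There is a $G$-stable splitting of $L$, with $H^0=\g$, for which $\kappa$ is $G$-equivariant and the only brackets that can be nonzero are, up to the order of the arguments,
\[l_2(a,v)=[a,v]\quad(a\in\g,\ v\in H),\qquad\quad l_n(v_1,\ldots,v_n)\quad(v_1,\ldots,v_n\in H^1).\]
\end{lemma}

\begin{proof}
Put $H^0=\g$, and for $i\ne0$ let $H^i$ be a $G$-stable complement of $B^i(L)$ in $Z^i(L)$. In each degree choose a $G$-stable complement of $Z(L)\cap[L,L]$ in $[L,L]$, and enlarge it to a $G$-stable complement $K$ of $Z(L)$ in $L$. Then $\pi$ and $h$ are equivariant, hence so are the $l_n$ and $\kappa$.

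By (c), in degrees $\ge3$ we have $[L,L]\subset B(L)\oplus K=\ker\pi$. Since $\Phi_n$ takes values in $[L,L]$, no $l_n$ takes a nonzero value of degree $\ge3$. If all the $v_j$ have positive degree, then $l_n(v_1,\ldots,v_n)$ has degree $2+\sum_j(\deg v_j-1)$, so it vanishes unless they all have degree one.

It remains to consider brackets with an argument $a\in\g$. By (b), the operator $[a,-]$ preserves $H$ and $K$. Hence $l_2(a,v)=[a,v]$ and $\imath_2(a,v)=h[a,v]=0$. Let $n\ge3$, and assume by induction that $\imath_k(a,\ldots)=0$ for $2\le k<n$. By \eqref{eq.transfer}, $\Phi_n(a,v_2,\ldots,v_n)$ is then a scalar multiple of
\[[a,\imath_{n-1}(v_2,\ldots,v_n)]\in[a,K]\subset K.\]
Both $h$ and $\pi$ vanish on $K$, so $\imath_n(a,\ldots)=0$ and $l_n(a,\ldots)=0$.
\end{proof}

\subsection{Averaging the Euler vector field}

We fix a splitting as in Lemma~\ref{lem.shape}. Derivations of $P$ act on $P\otimes H^2$ componentwise.

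\begin{lemma}\label{lem.average}
If $P/I$ is quadratic, there exist a $G$-invariant derivation $\xi$ of $P$, inducing the identity on $\fm/\fm^2$, and a $G$-invariant element $A\in\fm\otimes\End(H^2)$, such that $\xi\kappa=2\kappa+A\kappa$.
\end{lemma}

\begin{proof}
We first ignore the group. Choose an isomorphism $\C[[u_1,\ldots,u_s]]/(q_1,\ldots,q_r)\to P/I$, where the $q_j$ are quadratic forms, and lift the images of the $u_i$ to $\fm$. Both ideals lie in the square of the maximal ideal, so the lifts give a basis of $\fm/\fm^2$. They are thus formal coordinates on $P$, still denoted $u_i$, in which $I=(q_1,\ldots,q_r)$. The derivation $\xi=\sum_iu_i\,\partial/\partial u_i$ induces the identity on $\fm/\fm^2$, and for all $f_j\in P$ we have
\[(\xi-2)\Big(\sum_jf_jq_j\Big)=\sum_j\xi(f_j)\,q_j\in\fm I.\]
The components of $\kappa$ generate $I$, so $(\xi-2)\kappa=A\kappa$ for some $A\in\fm\otimes\End(H^2)$.

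Now return to linear coordinates on $V=H^1$, and expand $\xi$, $A$ and $\kappa$ in homogeneous components
\[\xi^{(k)}\in\Sym^k(V^\vee)\otimes V,\qquad A^{(k)}\in\Sym^k(V^\vee)\otimes\End(H^2),\qquad\kappa^{(k)}\in\Sym^k(V^\vee)\otimes H^2.\]
The equation becomes
\[\sum_{k=1}^{n-1}\xi^{(k)}\kappa^{(n+1-k)}=2\kappa^{(n)}+\sum_{k=1}^{n-2}A^{(k)}\kappa^{(n-k)},\qquad n\ge2.\]
The $\kappa^{(j)}$ are invariant, so each term of the two sums is an equivariant linear function of $\xi^{(k)}$ or of $A^{(k)}$. The equations therefore remain true when every $\xi^{(k)}$ and $A^{(k)}$ is replaced by its image under the Reynolds operator. This leaves $\xi^{(0)}=0$, $\xi^{(1)}=\Id_V$ and $A^{(0)}=0$ unchanged.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm.algebraic}]
If $L$ is formal, then by (F1) its Kuranishi algebra can be computed from the graded Lie algebra $H^*(L)$, whose Kuranishi map is $\frac12[x,x]$. It is therefore quadratic.

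Conversely, assume that $P/I$ is quadratic, and take $\xi$ and $A$ as in Lemma~\ref{lem.average}. Denote by $c_a,x_i,y_j,z_k$ the coordinates of $C$ dual to the bases of $\g,H^1,H^2,H^{\ge3}$ respectively, and regard $y=(y_j)$ and $\kappa=(\kappa_j)$ as column vectors. Let $R\subset C$ be the algebra of power series in $x,y,z$. The group $G$ acts on $R$ by linear substitutions. Each basis vector $e_a\in\g$ then acts by a derivation $\rho_a$, given on a coordinate $t$ by $\rho_a(t)=-t\circ[e_a,-]$.

By \eqref{eq.CE}, the two kinds of brackets in Lemma~\ref{lem.shape} split the differential into two derivations, $\delta=\delta'+\delta''$. The first sends each $c_a$ to a quadratic form in the coordinates $c$, and
\[\delta'f=\sum_ac_a\,\rho_a(f)\qquad\text{for }f\in R.\]
The second vanishes on $c,x,z$, and $\delta''y=-\kappa(x)$. Define a derivation $N$ of $C$, of degree zero, by
\[Nc_a=c_a,\qquad Nx_i=\xi(x_i),\qquad Ny=y+A(x)\,y,\qquad Nz_k=z_k.\]
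It fixes every coordinate modulo $\fn^2$, because $\xi^{(1)}=\Id$ and $A(0)=0$.

Since $\xi$ and $A$ are invariant, the restriction of $N$ to $R$ commutes with $G$, and hence with every $\rho_a$. Therefore
\[[N,\delta']f=\sum_aN(c_a)\,\rho_a(f)=\delta'f\quad(f\in R),\qquad[N,\delta']c_a=2\delta'c_a-\delta'c_a=\delta'c_a.\]
Next, both $[N,\delta'']$ and $\delta''$ vanish on $c,x,z$, while Lemma~\ref{lem.average} gives
\[[N,\delta'']y=-\xi\kappa+(\kappa+A\kappa)=-\kappa=\delta''y.\]
The derivations $[N,\delta]$ and $\delta$ thus agree on all coordinates, so they are equal. By Lemma~\ref{lem.euler}, $L$ is formal.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.general} and~\ref{thm.surface}]
By Proposition~\ref{prop.model}, Theorem~\ref{thm.algebraic} applies to a representative $L$ of $\RHom(\sF,\sF)$, with $G=\Aut_X(\sF)$. By (F1), the Kuranishi algebra of $L$ is a hull of the deformation functor of $\sF$, that is, the complete local ring of the base of the Kuranishi family. This proves Theorem~\ref{thm.general}, which contains Theorem~\ref{thm.surface} as explained in the introduction.
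\end{proof}

\begin{remark}
The condition $A(0)=0$ is what distinguishes quadratic cones from other cones in this proof. For $\kappa(x)=x^3$ the Euler vector field satisfies \eqref{eq.euler} with $A=1$. Then $Ny=2y$ and Lemma~\ref{lem.euler} does not apply, in agreement with the fact that the corresponding $L_\infty$ algebra is not formal.
\end{remark}

\end{document}
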